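\documentclass{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}
\newtheorem{defi}{Definition}
\newtheorem{rmk}{Remark}
\newcommand{\eps}{\varepsilon}

\title{Weird numbers have abundancy index less than $9/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every natural number $n$ with $\sigma(n)\ge 9n/4$ is shown to be a sum of distinct proper divisors of $n$. The constant $9/4$ cannot be replaced by $2.07$.
\end{abstract}

\section{Introduction}

Write $h(n)=\sigma(n)/n$ for the \emph{abundancy index} of $n$. The number $n$ is \emph{semiperfect} if it is a sum of distinct proper divisors. It is \emph{weird} if $h(n)>2$ and it is not semiperfect.

Benkoski and Erd\H{o}s \cite{BE} asked whether $h$ is bounded on the weird numbers. Larsen \cite{La} proved that it is (see also \cite{WZ}). Hisamoto \cite{Hi} obtained the explicit bound $633$, and recorded the expectation that $3$ is enough. Our main theorem goes below this value.

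\begin{thm}\label{main}
If $h(n)\ge 9/4$, then $n$ is semiperfect.
\end{thm}

Larsen also showed that $2+\eps$ suffices for integers without small prime factors. Our method makes this explicit.

\begin{thm}\label{rough}
Let $y\ge1000$ be an integer. If $n$ has no prime factor $\le y$ and $h(n)\ge 2+3/y$, then $n$ is semiperfect.
\end{thm}

\begin{rmk}
The number $70\cdot149$ is weird and has abundancy index $2.0709\ldots$. So the supremum of $h$ over the weird numbers lies between $2.07$ and $2.25$. We do not determine its exact value.
\end{rmk}

\begin{rmk}
The proof of Theorem \ref{main} uses two published computations.
\begin{itemize}
\item[(C1)] Benkoski and Erd\H{o}s \cite{BE} tabulated the weird numbers up to $10^6$. Apart from $70$, those with no prime factor above $100$ all have $h<2.01$.
\item[(C2)] There is no odd weird number below $10^{21}$ (Fang \cite[Theorem 1.1]{Fa}, see also \cite{FB}).
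\end{itemize}
The remaining numerical work consists of small sumsets (Example \ref{cores}) and short sums of logarithms.
\end{rmk}

The proof runs as follows. We first look for an interval among the \emph{signed} sums of divisors. A counting argument shows that one appears unless the prime factors are very sparse. A few more primes turn it into an interval of ordinary subset sums. Separately, we show that the subset sums have only small gaps once $h$ reaches about $2$. When the interval is long enough to bridge the gaps, the number is semiperfect. This gives Theorem \ref{key}, which bounds the total contribution to $h(n)$ of all but the first few primes of a weird number $n$. Theorem \ref{main} follows by going through the possibilities for the smallest primes.

Making an interval out of differences of divisors and then extending it is the strategy of \cite{Hi}. The extension step goes back to the theory of practical numbers \cite{St}. Counting subset sums through their residue classes is a known device, used for instance in \cite{CFP}.

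The following standard fact is used throughout.

\begin{lma}
Every multiple of a semiperfect number is semiperfect.
\end{lma}
\begin{proof}
Multiply each term of a representation of $m$ by $k$ to get one of $km$.
\end{proof}

\section{Notation and some examples}

As in \cite{Hi}, put $[a]=\{0,a\}$ and $I(a)=\{0,1,\dots,a\}$. An \emph{interval of length $a$} is a translate of $I(a)$. For a finite set $D$ of positive integers, let $S(D)=\sum_{d\in D}[d]$. We measure $S(D)$ in two ways.
\begin{itemize}
\item $L(D)$ is the largest $L$ with $\{-L,\dots,L\}\subset S(D)-S(D)$.
\item $\ell_J(D)$ is the largest $\ell$ with this property: for each $P\le \ell$ there are $g_1,\dots,g_J\in I(P)$ such that $S(D)+[g_1]+\dots+[g_J]$ contains an interval of length $P$.
\end{itemize}
Thus $\ell_0(D)$ is the length of the longest interval in $S(D)$, and $L(D)\ge\ell_0(D)$. When $D$ is the set of all divisors of $m$, we write $S(m)$, $L(m)$, $\ell_J(m)$. These do not decrease when $m$ is replaced by a multiple.

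Since $I(a)+[b]=I(a+b)$ for $b\le a+1$, we have
\begin{equation}\label{double}
\ell_{J+1}(D)\ge2\ell_J(D)+1,\qquad
\ell_J(D\cup\{d\})\ge\ell_J(D)+d\quad(d\notin D,\ d\le\ell_J(D)+1).
\end{equation}
For a prime $p\nmid m$ we have $S(mp^b)=S(m)+pS(m)+\dots+p^bS(m)$. Hence
\begin{equation}\label{absorb}
\begin{aligned}
\ell_0(mp)&\ge(p+1)\ell_0(m)&&\text{if }p\le\ell_0(m)+1,\\
L(mp^b)&\ge\sigma(p^b)L(m)&&\text{if }p\le2L(m)+1.
\end{aligned}
\end{equation}

If $n=p_1^{b_1}\cdots p_k^{b_k}$ with $p_1<\dots<p_k$, the numbers $p_1^{b_1}\cdots p_i^{b_i}$ $(0\le i\le k)$ are the \emph{prefixes} of $n$. Put
\[
w(p)=\log\frac p{p-1}\le\frac1{p-1},\qquad \delta(p)=\log\frac{p^2}{p^2-1}.
\]
Then $\log h(p^b)\le w(p)$ and $\log h(p^b)-\log h(p)\le\delta(p)$. Let $W(k,x)$ be the sum of $w(p)$ over the first $k$ primes $p\ge x$.

\begin{exa}\label{two}
We have $S(2^a)=I(2^{a+1}-1)$, so $\ell_J(2^a)\ge2^{a+J+1}-1$. For an odd prime $p\le2^{a+J+1}$, adjoining $p,2p,\dots,2^ap$ gives
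\[
\ell_J(2^ap)\ge2^{a+J+1}-1+(2^{a+1}-1)p.
\]
If $p<2^{a+1}$, then $p\in S(2^a)$, so $2^ap=p+(p+2p+\dots+2^{a-1}p)$ is semiperfect.
\end{exa}

\begin{exa}\label{cores}
The following facts are checked by listing the sums involved.
\begin{itemize}
\item[(a)] $L(35)\ge8$ and $S(35)\supset\{5,6,7,8\}$. Also $S(385)+[2]\supset\{40,\dots,153\}$, so $\ell_1(385)\ge113$.
\item[(b)] Let $11\le p<q\le19$ be primes. The numbers $up+vq$ with $|u|,|v|\le3$ lead from $0$ to at least $23$ in steps of at most $7$. So $L(2pq)\ge26$. Also $S(2\cdot11\cdot13)\supset\{33,\dots,42\}$.
\item[(c)] For $(p,q,r)=(11,13,17),(11,13,19),(11,17,19),(13,17,19)$, the set $I(3)+pI(3)+qI(3)+rI(3)$ contains all integers from $u$ to $3(1+p+q+r)-u$, where $u=22,19,28,26$ respectively. So $\ell_0(2pqr)\ge82$.
\item[(d)] The set $I(7)+pI(7)+qI(7)$ contains all integers from $u$ to $7(1+p+q)-u$ in these cases:
\[
\begin{array}{c|ccccccccc}
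p&17&17&17&17&19&19&19&23&23\\
q&19&23&29&31&23&29&31&29&31\\\hline
u&85&34&46&79&57&105&50&69&46
\end{array}
\]
So $L(4pq)\ge\ell_0(4pq)\ge89$ for these nine pairs.
\end{itemize}
\end{exa}

\section{Preliminaries}

We use the Cauchy--Davenport theorem and the following theorem of Balandraud \cite{Ba}. If $p$ is an odd prime and $A\subset\mathbb Z/p\mathbb Z$ satisfies $A\cap(-A)=\emptyset$, then $A$ has at least $\min(p,1+|A|(|A|+1)/2)$ subset sums, the empty sum included.

Given an integer $L\ge1$ and odd primes $q_1<q_2<\cdots$, put
\[
e_i(q)=\min\bigl(q,\ 2+Li(i+1)-q\bigr),\qquad E_t=1+\sum_{i=1}^te_i(q_i).
\]

\begin{lma}\label{count}
If $L\le L(m)$ and no $q_i$ divides $m$, then $L(mq_1\cdots q_t)\ge L\max(1,E_t)$.
\end{lma}
\begin{proof}
Let $Z_i=I(L)+q_1I(L)+\dots+q_iI(L)$. The $i$ numbers $1,q_1,\dots,q_{i-1}$ are odd and less than $q_i$, so no two of them sum to $0$ modulo $q_i$. The set $Z_{i-1}$ is the $L$-fold sumset of their subset sums. By the two theorems above, it meets at least
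\[
\nu_i=\min\bigl(q_i,\ 1+Li(i+1)/2\bigr)
\]
classes modulo $q_i$. Adding $q_i,2q_i,\dots,Lq_i$ to its largest element in each class gives $|Z_i|\ge|Z_{i-1}|+L\nu_i$.

So $Z_t$ has at least $L+1+L\sum\nu_i$ elements, all in $I(V)$ with $V=L(1+\sum q_i)$. Note that $2\nu_i-q_i=e_i(q_i)$. For $0\le g\le LE_t$ we get $2|Z_t|>V+g+1$, so $Z_t$ meets $Z_t+g$. Finally, $Z_t-Z_t$ lies in the difference set of $S(mq_1\cdots q_t)$.
\end{proof}

\begin{defi}
The sequence $q_1<\dots<q_t$ is \emph{$L$-thin} if $q_i>2L\max(1,E_{i-1})+1$ for every $i\le t$.
\end{defi}

\begin{lma}\label{thin}
Let $X\ge3$ and put $\tau_i(q)=w(q)-e_i(q)/(y(y-1))$, where $y=\max(q,X)$. Every $L$-thin sequence satisfies
\[
\sum_{i\le t} w(q_i)\le\frac{1+1/L}{X-1}+\sum_{i\le t}\tau_i(q_i).
\]
For $q\ge X$ we have $\tau_i(q)\le\min\bigl(\frac1{Li(i+1)},\frac2q\bigr)$. In particular, $\sum w(q_i)\le 3/(2L)$.
\end{lma}
\begin{proof}
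Let $y_i=\max(q_i,X)$, $y_{t+1}=\infty$ and $v_i=1/(y_i(y_i-1))$. Thinness gives $E_i/y_{i+1}\le1/(2L)$. Since $E_i\le E_{i-1}+q_i$, it also gives $E_i/y_i\le1+1/(2L)$. Moreover
\[
0\le v_i-v_{i+1}\le\Bigl(\frac1{y_i-1}-\frac1{y_{i+1}-1}\Bigr)\Bigl(\frac1{y_i}+\frac1{y_{i+1}}\Bigr).
\]
By partial summation,
\[
\sum v_ie_i(q_i)=\sum(v_i-v_{i+1})(E_i-1)\le\frac{1+1/L}{X-1},
\]
which is the first claim. For $q\ge X$ and $A=Li(i+1)$,
\[
\tau_i(q)\le\frac{\max(0,\,2(q-1)-A)}{q(q-1)}\le\min\Bigl(\frac1A,\frac2q\Bigr).
\]
For the last claim take $X=2L+3$, which is at most $q_1$.
\end{proof}

The next lemma passes from signed sums to subset sums. Let $J(1),\dots,J(5)$ be $0,1,2,4,6$, and let $J(s)=s+6$ for $s\ge6$.

\begin{lma}\label{convert}
Let $p_1,\dots,p_s\le P$ be distinct primes not dividing $m$. If $L(m)\ge P$ and $\ell_{J(s)}(m)\ge P$, then $\ell_0(mp_1\cdots p_s)\ge P$.
\end{lma}
\begin{proof}
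Let $F\subset\{1,\dots,s\}$ with $|F|\ge2$, let $R=\prod_{i\in F}p_i$, and let $g\in I(P)$. Choose $0\le u_i<p_i$ with $u_iR/p_i\equiv g\pmod{p_i}$. Then $\sum u_iR/p_i=g+kR$ for an integer $k<|F|$. If $k>0$, subtract $p_i$ from $k$ of the $u_i$. If $k<0$, add $|k|p_i$ to one $u_i$; all coefficients are then nonnegative, hence at most $g$. In every case
\[
g=\sum_{i\in F}u_iR/p_i,\qquad|u_i|\le P\le L(m).
\]
So $\sum_{i\in F}(R/p_i)S(m)$ contains a translate of $[g]$.

Let $F$ run through the first $J(s)$ sets in the list
\[
12,\ 123,\ 34,\ 1234,\ 145,\ 12345,\ 56,\ 246,\ 356,\ 1256,\ 3456,\ 123456,
\]
continued by $\{1,\dots,7\},\{1,\dots,8\},\dots$. These sets lie in $\{1,\dots,s\}$, and all the sets $F\setminus\{i\}$ are distinct and nonempty. Hence $S(mp_1\cdots p_s)$ contains a translate of $S(m)+[g_1]+\dots+[g_{J(s)}]$ for any $g_i\in I(P)$.
\end{proof}

We now turn to gaps. For an integer $\mu\ge1$ define
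\[
\gamma_\mu(m)=\max_{0<z\le m}\Bigl(z-\mu\sum_{d\mid m,\ d<z}d\Bigr),\qquad
\Phi_\mu(m)=h(m)+\frac{\gamma_\mu(m)}{\mu m}.
\]
The maximum is over real $z$ and is attained at a divisor of $m$. Taking $z=1$ and $z=m$ shows that $\gamma_\mu\ge1$ and $\Phi_1\ge2$. Also $\Phi_\mu$ decreases as $\mu$ increases.

\begin{lma}\label{gap}
Let $p\nmid m$ be prime and $M=mp^b$.
\begin{itemize}
\item[(1)] If $(p-1)\gamma_\mu(m)\le\mu\sigma(m)$, then $\gamma_\mu(M)\le\gamma_\mu(m)$ and $\Phi_\mu(M)\le h(m)p/(p-1)$.
\item[(2)] Otherwise $\gamma_\mu(M)\le p^b\gamma_\mu(m)$ and $\Phi_\mu(M)\le\Phi_\mu(m)$.
\end{itemize}
In particular, $\gamma_\mu(n)=1$ if every prime of $n$ is at most $\mu\sigma(m)+1$, where $m$ is the prefix preceding that prime.
\end{lma}
\begin{proof}
Write $\gamma=\gamma_\mu(m)$. Given $z\le M$, take the least $i\ge0$ with $z\le p^im$. The divisors $p^ld$ with $l<i$ and $d\mid m$ are all less than $z$. Using these and the divisors $p^id<z$, we get
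\[
z-\mu\sum_{d\mid M,\ d<z}d\le p^i\gamma-\mu\sigma(m)\frac{p^i-1}{p-1}
=\gamma+\bigl((p-1)\gamma-\mu\sigma(m)\bigr)\frac{p^i-1}{p-1}.
\]
The right side is largest at $i=0$ in case (1), and at $i=b$ in case (2). Substituting these values into $\Phi_\mu(M)$ gives the claims.
\end{proof}

\begin{lma}\label{smallgap}
Let $N=mr_1\cdots r_jR$, where $r_1<\dots<r_j$ are primes, every prime of $R$ exceeds $r_j$, and $N/m$ is coprime to $m$. Assume that
\begin{equation}\label{real}
h(N)\ge\Phi_1(m),\qquad\text{and, if }j\ge2,\quad h\Bigl(\frac N{r_1\cdots r_{j-1}}\Bigr)\ge\Phi_2(m).
\end{equation}
Then $\gamma_1(N)\le r_1\cdots r_j\,\gamma_{2^j}(mR)$.
\end{lma}
\begin{proof}
Fix $0\le i<j$. Put $\mu=2^i$, $r=r_{i+1}$, $M=N/(r_1\cdots r_i)$ and $M'=M/r$. By \eqref{real}, $h(M)\ge\Phi_\mu(m)$. It is enough to show that $\gamma_\mu(M)\le r\gamma_{2\mu}(M')$.

Let $z\mid M$ and $G=z-\mu\sum_{d\mid M,\,d<z}d$. If $z\le M'$, then
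\[
G=\frac12\Bigl(z-2\mu\sum_{d\mid M',\ d<z}d\Bigr)+\frac r2\Bigl(\frac zr-2\mu\sum_{d\mid M',\ d<z/r}d\Bigr)\le\frac{r+1}2\gamma_{2\mu}(M').
\]
If $z>M'$, then $z=M/e$ with $e<r$. A divisor of $M$ that does not divide $m$ is at least $r$. Hence $e\mid m$, and
\[
\frac GM=\frac1e-\mu\sum_{f\mid m,\ f>e}\frac1f-\mu\bigl(h(M)-h(m)\bigr)\le\mu\bigl(\Phi_\mu(m)-h(M)\bigr)\le0.\qedhere
\]
\end{proof}

\begin{lma}\label{finish}
Let $h(N)\ge2$, and let $P$ be a prime larger than every prime of $N$. If $\ell_0(N)\ge P\gamma_1(N)$, then $NP$ is semiperfect.
\end{lma}
\begin{proof}
Let $S'$ be the set of subset sums of the proper divisors of $N$. Adjoining these divisors in increasing order shows that consecutive elements of $S'$ differ by at most $\gamma_1(N)$. Also $\max S'\ge N$.

Let $a+I(P\gamma_1(N))\subset S(N)$. Since $h(N)\le\prod_{k=2}^{P-1}k/(k-1)<P$, we have $0\le NP-a\le P\max S'$. Take the largest $u\in S'$ with $Pu\le NP-a$. Then $NP-Pu$ lies in the interval, so $NP\in S(N)+PS'$. This is a representation by distinct proper divisors of $NP$.
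\end{proof}

\section{Proof of main theorem}

Put $c_1=1.83$, $c_2=1.66$, $c_3=c_4=1.32$, $c_5=1.04$, and $c_s=2$ for $s\ge6$. Then $\sum_{s'\ge s}2^{J(s)-J(s')}\le c_s$.

\begin{thm}\label{key}
Suppose $n$ is not semiperfect. Let $m$ be a prefix of $n$, and let $5\le r_1<r_2<\cdots$ be the remaining primes of $n$. Write $n_k$ for the prefix ending at $r_k$. Let $j,s,\lambda,L$ be positive integers with
\[
\gamma_{2^j}(m)=1,\qquad\lambda\le\ell_{J(s)}(m),\qquad96\le L\le L(m).
\]
Put $K=j+s$ and $\eps=3.5/L+c_s/\lambda$. Then $\log h(n)\le\max(B_0,B_1,B_2)+\eps$, where
\begin{gather*}
B_0=\log h(n_K),\qquad B_1=\log\Phi_1(m)+w(r_{K+1})+\sum_{i\le j}\delta(r_i),\\
B_2=\log\Phi_2(m)+\sum_{i\le j+1}w(r_i).
\end{gather*}
The term $B_2$ may be omitted if $j=1$. (If the primes run out, the missing terms are $0$ and $n_K=n$.)
\end{thm}
\begin{proof}
We may assume that $r_{K+1}$ exists. Form $n'$ from $n$ by lowering the exponent of $r_i$ to $1$ whenever $i\le j$ or $r_i>2L$, and let $n'_k$ be its prefixes. For every $k$,
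\begin{equation}\label{loss}
\log h(n_k)-\log h(n_k')\le\sum_{i\le j}\delta(r_i)+\frac1{4L},
\end{equation}
because the sum of $1/(p^2-1)$ over odd $p>2L$ is $1/(4L)$.

(I) We form a multiset of integers, called \emph{markers}, of three types.
\begin{itemize}
\item[(a)] For each $t\ge0$ such that $r_{t+1}$ exists, take $\max(L_t+1,r_{t+1})$, where $L_t=L(mr_1\cdots r_t)$.
\item[(b)] For each $s'\ge s$, take $2^{J(s')-J(s)}(\lambda+1)$.
\item[(c)] Build $n'/(r_1\cdots r_j)$ from $m$, one full prime power at a time in increasing order. Take each prime at which case (2) of Lemma \ref{gap} occurs for $\mu=2^j$.
\end{itemize}
We claim that
\begin{equation}\label{markers}
\sum_{\text{markers }v}w(v)\le\frac{3.25}L+\frac{c_s}\lambda.
\end{equation}

Consider type (a). If $r_{t+1}\le2L_t+1$, then $L_{t+1}\ge6L_t$ by \eqref{absorb}. So these $t$ contribute at most $\sum1/L_t\le1.2/L$. The other primes $r_{t+1}$ form an $L$-thin sequence by Lemma \ref{count}, so they contribute at most $1.5/L$. Type (b) contributes at most $c_s/\lambda$.

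For type (c), follow the positive quantity $\log(\Phi_\mu/h)=\log(1+\gamma_\mu/(\mu\sigma))$ through the construction. By Lemma \ref{gap} it never increases, and it drops by at least $\log(1+1/p)$ at a marker $p$. At the start $\gamma_\mu/(\mu\sigma)\le1/(2L)$, since $L\le\sigma(m)$. So these markers exceed $2L+1$, have exponent $1$ in $n'$, and satisfy $\sum\log(1+1/p)\le1/(2L)$. They contribute at most $0.55/L$. This proves \eqref{markers}.

(II) Let $k>K$, and suppose that $N=n'_{k-1}$ satisfies \eqref{real}. We show that at least $k-K$ markers are at most $P=r_k$.

Let $t,u,o$ be the numbers of markers $\le P$ of types (a), (b), (c). Suppose on the contrary that
\[
t+(s+u)+(j+o)\le k-1.
\]
The markers of type (a) increase with their index, and $r_{t+1}<P$. So $L_t\ge P$. Likewise $\ell_{J(s+u)}(m)\ge P$ by \eqref{double}. Lemma \ref{convert} now gives $\ell_0(mr_1\cdots r_{t+s+u})\ge P$.

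The largest $j+o$ primes of $N$ have not been used. Let $Q$ be their product. By \eqref{absorb}, $\ell_0(N)\ge PQ$. By Lemmas \ref{smallgap} and \ref{gap}, $\gamma_1(N)$ is at most the product of $r_1,\dots,r_j$ and the markers of type (c) dividing $N$. Hence $\gamma_1(N)\le Q$. By Lemma \ref{finish} the divisor $NP$ of $n$ is semiperfect, a contradiction.

(III) Let $k_0$ be the least $k\ge K$ for which $n_k'$ satisfies \eqref{real}, or the last index if there is none. Condition \eqref{real} persists as $k$ grows. So for $k>k_0$, the prime $r_k$ is at least the $(k-K)$th smallest marker. By \eqref{markers},
\[
\log h(n)\le\log h(n_{k_0})+\eps-\frac1{4L}.
\]
If $k_0=K$ we are done. Otherwise $n'_{k_0-1}$ violates one of the two inequalities in \eqref{real}. Restore the missing prime powers as in \eqref{loss}. This bounds $\log h(n_{k_0})$ by $B_1+1/(4L)$ in the first case, and by $B_2+1/(4L)$ in the second.
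\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $n$ is not semiperfect. We must show that $\log h(n)$ is less than
\[
\log(9/4)=0.81093\ldots=\log2+0.11778\ldots.
\]
If $2^a\mid n$ with $a\ge1$, then every odd prime of $n$ exceeds $2^{a+1}$, by Example \ref{two}. With Lemma \ref{gap}, this gives
\begin{equation}\label{phi}
\Phi_1(m)=2\ \text{ for every prefix $m$ with at most two primes},\qquad\Phi_1(70)\le2.1.
\end{equation}
Let $m_0$ be the longest prefix of $n$ in which every prime is at most $2\sigma(m')+1$, where $m'$ is the prefix preceding that prime. Every prefix $m$ of $m_0$ has $L(m)=\sigma(m)$ and $\gamma_2(m)=1$.

When $\sigma(m_0)\ge190$, let $m$ be the shortest prefix with $\sigma(m)\ge190$. In (I) and (II) we apply Theorem \ref{key} to this $m$, with $j=1$ and $L=\sigma(m)$.

\medskip
(I) \emph{$\sigma(m_0)\ge190$ and $n$ is odd.} Take $s=5$ and $\lambda=127$, so that $\eps<0.027$.

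Let $N\mid n$ have $k\le9$ distinct primes. For each prime keep only its largest power that divides $N$ and is at most $215$. The result is at most $215^9<10^{21}$, so it has $h<2$ by (C2). Therefore $h(N)<2(216/215)^k$.

Since $\sigma(105)=192$, the number $m$ has at most three primes. So $n_K$ has at most nine, and $B_0<\log2+0.042$. If $m$ has at most two primes, then $B_1\le\log2+w(23)+\delta(5)<\log2+0.086$. If it has three, then $\Phi_1(m)\le\max(2,\frac{49}{48}h(m))$ and $r_1\ge11$. So $B_1<\log2+0.035+w(31)+\delta(11)<\log2+0.077$. This settles (I).

\medskip
(II) \emph{$\sigma(m_0)\ge190$ and $2^a\,\|\,n$ with $a\ge1$.} If $a\ge7$, then $m=2^a$ and $r_1>256$. Taking $s=1$ and $\lambda=L$ gives $\log h(n)<\log2+0.03$.

Let $a\le6$. Then $m$ has an odd prime $p$ with $2^{a+1}<p<2^{a+2}$. Example \ref{two} and \eqref{double} allow the following choices.
\begin{itemize}
\item For $a\ge3$, take $s=2$ and $\lambda=286$. Here $L\ge270$.
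\item For $a=2$, take $s=2$ and $\lambda=92$. Here $L\ge931$.
\item For $a=1$, take $s=3$ and start from $\ell_2(10)\ge45$ or $\ell_2(14)\ge57$. If $p^2\mid m$, adjoin $p^2$ and $2p^2$. Otherwise let $r$ be the next prime of $m$. Adjoin $r$ and $2r$, and also $pr$ and $2pr$ when $p=5$, $r\le23$ or $p=7$, $r\le13$. We get either $\lambda\ge243$ and $L\ge216$, or $\lambda\ge108$ and $L\ge432$.
\end{itemize}
In all cases $\eps<0.022$, and $n_K$ has at most five primes above $7$. Let $q_1<q_2<\cdots$ be the primes of $n$ above $7$, with missing ones regarded as infinite.

If $70\mid n$, then (C1) shows that $25\nmid n$, $49\nmid n$ and $q_1>100$. Then $B_0$ and $B_1$ are below $0.78$, which is enough. So assume $70\nmid n$.

If $m$ has three primes, then $m=m'r^b$ with $m'\in\{10,14,44,50,52,98\}$ and $r\ge11$. Here $h(m'r)<2.01$, by (C1) if $r<100$ and trivially otherwise. So in every case $\Phi_1(m)<2.03$, and $B_1\le\log2.03+w(23)+\delta(11)<\log2+0.07$. It remains to prove
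\begin{equation}\label{goal}
B_0<\log2+0.0955.
\end{equation}

Let $u=\gcd(n,2^6\cdot5^2\cdot7^2)$, which is at most $98$, and let $N_i=uq_1\cdots q_i$. The numbers $550$, $572$, $1430$ and $2002$ are semiperfect by (C1). So is $650$, since $\sigma(650)=2\cdot650+2$. Hence $q_2\ge17$, and $q_1\ge17$ if $25\mid n$. Restoring the full powers of $5,7,q_1,q_2$ therefore raises $\log h(N_i)$ by at most
\[
\max\Bigl(\log\tfrac{343}{342}+\delta(11)+\delta(17),\ \log\tfrac{125}{124}+\delta(17)+\delta(19)\Bigr)<0.0147.
\]
Also $\log2.01<\log2+0.005$. There are three cases.
\begin{itemize}
\item $q_2>100$. Applying (C1) to $N_1$ when $q_1<100$, we get $B_0<\log2+0.0197+4w(101)$.
\item $q_2<100$ and $q_3\ge37$. Then $N_2<10^6$, so $B_0<\log2+0.0197+W(3,37)<\log2+0.0954$.
\item $q_3\le31$. We claim that $h(N_3)<2.01$. If $N_3\le10^6$ this is (C1). Otherwise $N_3=50\cdot23\cdot29\cdot31$ or $u=98$. The first is impossible, because $M=50\cdot23\cdot29$ has $\sigma(M)-2M=230+29+1$ and is semiperfect. In the second, $h(N_3)\le h(98\cdot13\cdot29\cdot31)<2.01$. Since $h(14\cdot13\cdot17\cdot19)>2.05$, the claim forces $q_3\ge23$. Thus $B_0<\log2+0.0197+\delta(23)+W(2,29)<\log2+0.09$.
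\end{itemize}
This proves \eqref{goal} and settles (II).

\medskip
(III) \emph{$\sigma(m_0)<190$.} Then $m_0=70$ or $m_0$ has at most two primes. If $\sigma(m_0)<63$, then
\[
m_0\in\{1,2,3,4,8,9,10,14,15,16,21,27\}.
\]
Let $p<q$ be the next two primes of $n$. In the following three cases, let $m_1$ be the prefix ending at $q$.
\begin{itemize}
\item $m_0=1$ and $(p,q)=(5,7)$. Put $L_1=8$.
\item $m_0\in\{2,3\}$ and $q\le19$. Put $L_1=26$.
\item $m_0=4$, $p\le23$ and $q\le31$. Put $L_1=89$.
\end{itemize}
Otherwise put $m_1=m_0$ and $L_1=\sigma(m_0)$, except that $L_1=3$ when $m_0=3$. By Example \ref{cores}, $L_1\le L(m_1)$ always.

From now on $q_1<q_2<\cdots$ are the primes of $n$ after $m_1$. For a prefix $m$ divisible by $m_0$, put
\[
H(m)=h(m_0)\prod_{p'\mid m,\ p'\nmid m_0}\frac{p'}{p'-1}.
\]
Let $t$ be least such that $q_1,\dots,q_t$ is not $L_1$-thin. If there is no such $t$, then $\log h(n)\le\log H(m_1)+\sum w(q_i)$, and the bounds below apply with room to spare. Put $x=q_t$, and let $m$ be the prefix ending at $x$. By Lemma \ref{count} and \eqref{absorb}, we may apply Theorem \ref{key} to $m$ with
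\[
L=(x+1)\max\bigl(L_1,(x-1)/2\bigr).
\]
Lemma \ref{gap} gives $\Phi_\mu(m)\le\max(\Phi_\mu(m_0),H(m))$. So $\log h(n)$ is at most the largest of
\begin{align}
&\log H(m_1)+\sum_{i<t}w(q_i)+W(K+1,x)+\eps,\label{al}\\
&\log\Phi_1(m_0)+w(r_{K+1})+\sum_{i\le j}\delta(r_i)+\eps,\label{be}\\
&\log\Bigl(h(m_0)+\frac1{2m_0}\Bigr)+\sum_{i\le j+1}w(r_i)+\eps.\label{ga}
\end{align}

In each case below we give $j,s,\lambda$ and a number $Y$. The value of $\lambda$ comes from Examples \ref{two} and \ref{cores} together with \eqref{double}. The last sentence of Lemma \ref{gap} gives $\gamma_{2^j}(m)=1$ as long as $x\le Y$. If $2^i(Y-1)<x-1\le2^{i+1}(Y-1)$ with $i\ge0$, we use $j+i+1$ in place of $j$, and note that $W(K+i+2,x)\le(K+2)/(Y-1)$. So the last two terms of \eqref{al} total at most
\[
D(x)=\max\Bigl(W(K+1,x),\frac{K+2}{Y-1}\Bigr)+\frac{c_s}\lambda+\frac{3.5}{(x+1)\max(L_1,(x-1)/2)}.
\]
This is a nonincreasing function of $x$. We now bound \eqref{al}. All tabulated bounds are rounded up.

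\smallskip
\emph{The cases $m_0\in\{9,14,15,21,27\}$ and $\sigma(m_0)\ge63$.} Here $t\ge2$ and $x\ge2L_1+5$. Take $(j,s,\lambda,Y)=(2,5,127,4L_1+1)$. By Lemma \ref{thin}, \eqref{al} is at most
\[
\log h(m_0)+5.5/\sigma(m_0)+0.009<0.8.
\]

\smallskip
\emph{The cases $m_1\ne m_0$ and $m_0\in\{10,16\}$.} The sum over $i<t$ is empty for $t=1$, and is at most $3/(2L_1)$ for $t\ge2$. This gives Table 1. In the line for $(17,19)$ with $m_0=4$, the values $x=23,29,31$ are excluded by (C1).
\[
\begin{array}{c|l|c|l|c|c|c|c|c}
m_0&(p,q)&t&x&j&s&\lambda&Y&\text{bound for \eqref{al}}\\\hline
1&(5,7)&1&11&2&2&113&\infty&0.763\\
1&(5,7)&1&\ge13&2&4&63&\infty&0.764\\
1&(5,7)&\ge2&\ge23&2&4&63&193&0.809\\
2&\text{any}&1&17,19&2&1&82&\infty&0.805\\
2&(11,13)&1&\ge23&2&4&159&\infty&0.805\\
2&p\le13<q&1&\ge23&2&5&255&\infty&0.800\\
2&(17,19)&1&\ge23&3&5&255&\infty&0.776\\
3&\text{any}&1&\ge17&2&5&127&\infty&0.782\\
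2,3&\text{any}&\ge2&\ge61&3&5&127&1000&0.765\\
4&(17,19)&1&\ge37&2&1&89&\infty&0.794\\
4&q\ge23&1&\ge29&2&1&89&\infty&0.807\\
4&\text{any}&\ge2&\ge191&2&1&89&1000&0.733\\
10&&\ge2&\ge43&2&4&183&73&0.810\\
16&&\ge2&\ge71&2&4&511&125&0.799
\end{array}
\]
\centerline{Table 1}

\medskip
\emph{The cases $m_1=m_0\in\{1,2,3,4,8\}$.} Here $t\ge2$. If $m_0=1$, then $E_i\le3$ for $i\le4$, so in fact $t\ge6$.

Each line of Table 2 gives lower bounds $q_i\ge a_i$. The displayed $a_1,a_2$ are followed by consecutive primes. Apply Lemma \ref{thin} with $L_1$ and $X=47$. Since $\tau_i$ is convex for $q\le47$, we have $\tau_i(q_i)\le\tau_i^*$, where
\[
\tau_i^*=\max\Bigl(w(a_i)-\frac{e_i(a_i)}{2162},\ \min\Bigl(\frac1{L_1i(i+1)},\frac2{\max(a_i,47)}\Bigr)\Bigr).
\]
The first entry of the maximum is omitted when $a_i\ge47$. Therefore
\[
\sum_{i<t}w(q_i)\le A_t:=\min\Bigl(\sum_{i<t}w(a_i),\ \frac{1+1/L_1}{46}+\sum_{i<t}\tau_i^*\Bigr).
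\]
The sequence $A_t$ increases to a limit $A_\infty$, whose tail is summed by $\sum_{i\ge k}1/(i(i+1))=1/k$. For any $T$, the quantity \eqref{al} is at most
\[
\log h(m_0)+\max\Bigl(\max_{t<T}\bigl(A_t+D(a_t)\bigr),\ A_\infty+D(a_T)\Bigr).
\]
Table 2 records this value.
\[
\begin{array}{c|l|c|c|c|c|c|c|c|l}
m_0&\text{case}&a_1,a_2&j&s&\lambda&Y&A_\infty&T&\text{bound}\\\hline
1&q_1=5,\ q_2\le23&5,11&2&5&127&289&0.7358&28&0.803\\
1&q_1=5,\ q_2\ge29&5,29&7&5&127&129&0.5970&6&0.807\\
1&q_1\ge7&7,11&7&5&127&129&0.6677&20&0.799\\
2,3&q_1\le13&11,23&2&5&127&145&0.2876&12&0.803\\
2,3&q_1\ge17&17,23&5&5&127&97&0.2557&12&0.809\\
4&q_1\le23&17,37&2&3&150&505&0.1578&9&0.807\\
4&q_1=29&29,31&2&3&150&505&0.1418&9&0.799\\
4&31\le q_1\le53&31,37&3&4&561&1000&0.1392&9&0.804\\
4&q_1\ge59&59,61&4&4&127&113&0.1302&4&0.806\\
8&q_1\le61&37,41&2&3&618&1000&0.0899&7&0.8106\\
8&q_1\ge67&67,71&3&4&255&121&0.0864&4&0.807
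\end{array}
\]
\centerline{Table 2}

\medskip
The largest value occurs for $m_0=8$, $q_1\le61$ and $t=4$. There
\begin{align*}
A_4&=\tfrac{16}{15\cdot46}+\tfrac1{30}+\tfrac1{90}+\tfrac1{180}<0.07319,\\
D(47)&=W(6,47)+\tfrac{1.32}{618}+\tfrac{3.5}{48\cdot23}<0.10871,
\end{align*}
and $\log(15/8)<0.62861$. The total is below $0.8106$. So \eqref{al} is always less than $\log(9/4)$.

It remains to bound \eqref{be} and \eqref{ga} with the same parameters. If $m_0=70$, then $x>289$, and both are below $\log2.1+0.03$. Let $m_0\ne70$, so that $\Phi_1(m_0)=2$ by \eqref{phi}. In every case $r_1\ge13$, $r_{K+1}\ge29$ and $\eps<0.053$. The Euler product for $\zeta(2)$ gives $\sum_{p\ge13}\delta(p)<0.023$. Hence \eqref{be} is below $\log2+0.112$.

In \eqref{ga}, the first term is at most $\log(7/4)$ if $m_0\le3$, and at most $\log2$ otherwise. The other terms total less than $0.25$ if $m_0\le3$, and less than $0.11$ otherwise. The worst cases are the first and eleventh lines of Table 1. So \eqref{ga} is below $0.81$, and the proof is complete.
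\end{proof}

\begin{proof}[Proof of Theorem \ref{rough}]
Let $n$ be weird with no prime factor $\le y$. Follow (III) with $m_0=m_1=L_1=1$. By Lemma \ref{thin} with $X=y+1$, a $1$-thin sequence of primes above $y$ has
\[
\sum w(q_i)\le\frac2y+22\cdot\frac2y+\frac1{23}<0.09.
\]
Since $h(n)>2$, the index $t$ exists, and $x>y$. Take $j=s=\lceil\log_2x\rceil$ and $\lambda=2^{s+7}-1$. Then $\eps<0.03/y$ and $W(K+1,x)<0.03$. So \eqref{al} and \eqref{ga} are less than $\log2$, and $\log h(n)$ must be at most \eqref{be}. This gives
\[
\log h(n)\le\log2+\frac1y+\frac j{x^2-1}+\frac{0.03}y<\log2+\frac{1.05}y,
\]
and so $h(n)<2+3/y$.
\end{proof}

\begin{thebibliography}{9}
\bibitem{Ba} \'E. Balandraud, \emph{An addition theorem and maximal zero-sum free sets in $\mathbb Z/p\mathbb Z$}, Israel J. Math. \textbf{188} (2012), 405--429; arXiv:0907.3492.
\bibitem{BE} S. J. Benkoski and P. Erd\H{o}s, \emph{On weird and pseudoperfect numbers}, Math. Comp. \textbf{28} (1974), 617--623; corrigendum by S. Kravitz, \textbf{29} (1975), 673.
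\bibitem{CFP} D. Conlon, J. Fox and H. T. Pham, \emph{Subset sums, completeness and colorings}, arXiv:2104.14766.
\bibitem{Fa} W. Fang, \emph{Searching on the boundary of abundance for odd weird numbers}, arXiv:2207.12906.
\bibitem{FB} W. Fang and U. Beckert, \emph{Parallel tree search in volunteer computing: a case study}, J. Grid Comput. \textbf{16} (2018), 647--662.
\bibitem{Hi} K. Hisamoto, \emph{On weird numbers with high abundancy index}, arXiv:2607.25278.
\bibitem{La} D. Larsen, \emph{Sufficiently abundant numbers are pseudoperfect}, unpublished manuscript, 2026.
\bibitem{St} B. M. Stewart, \emph{Sums of distinct divisors}, Amer. J. Math. \textbf{76} (1954), 779--785.
\bibitem{WZ} A. Wang and J. Zelinsky, \emph{Strongly pseudoperfect numbers}, arXiv:2609.36068.
\end{thebibliography}

\end{document}
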